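\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\epsilon}
\newcommand{\agw}{\alpha_{GW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbb{E}}

\title{Fault Tolerant Max-Cut with Many Faults:\\ A Threshold at $\log n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fault tolerant Max-Cut, an algorithm chooses a cut in an $n$-vertex graph, an adversary deletes $k$ vertices, and the payoff is the weight of the surviving crossing edges. Censor-Hillel, Marelly, Schwartz and Tonoyan approximated this problem for constant $k$ and asked what happens when $k$ grows. We answer this question for both of their adversaries, by showing that approximability changes abruptly at $k=\Theta(\log n)$.

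For $k=O(\log n)$ we give polynomial time approximations of $0.878-\eps$ against an adaptive adversary and $\agw-\eps$ against an oblivious one, on weighted graphs, where $\agw\approx0.8786$ is the Goemans--Williamson constant. For any bound on $k$ that is $\omega(\log n)$, the Exponential Time Hypothesis rules out every constant ratio against the adaptive adversary, and makes the ratio $1/2$ of a uniformly random cut optimal against the oblivious one. For unrestricted $k$, the adaptive problem is NP-hard to approximate within a factor of $n^{1-\eps}$.
\end{abstract}

\section{Introduction}

This paper determines how many faults an efficient approximation algorithm for Max-Cut can tolerate. Without faults, the algorithm of Goemans and Williamson \cite{GW} achieves the ratio $\agw\approx0.8786$, which is optimal under the Unique Games Conjecture \cite{KKMO,MOO}.

Censor-Hillel, Marelly, Schwartz and Tonoyan \cite{CMST} introduced a fault tolerant version, in which a cut is judged by the weight it retains after an adversary deletes $k$ vertices. An \emph{adaptive} adversary sees the cut. An \emph{oblivious} adversary sees only the distribution from which the cut is drawn. For constant $k$, they obtained the ratio $0.878-\eps$ against the first on unweighted graphs, and $\agw$ against the second on weighted graphs. Thus a constant number of faults costs almost nothing. They left the case of non-constant $k$ open for both adversaries. Their only guarantee in that regime is that a uniformly random cut is a $1/2$-approximation against the oblivious adversary.

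\paragraph{The Challenges.}
The objective is a minimum of $\binom nk$ cut functions. The oblivious algorithm of \cite{CMST} writes a constraint for each of them. The adaptive algorithm of \cite{CMST} keeps $(k/\eps)^{O(k)}$ of them and calls a Simultaneous Max-Cut algorithm whose running time is exponential in this number. To reach $k=\Theta(\log n)$, we can afford to guess only a constant number of bits per fault.

Lower bounds face other obstacles. All the cut functions come from one graph, so they cannot be designed independently. Moreover, evaluating a given cut is itself NP-hard. A gap in the optimal \emph{value} therefore does not show that a good \emph{cut} is hard to find. In a bipartite graph, for example, finding an optimal cut is trivial.

\subsection{Our Contributions}

Our main result locates the threshold for both adversaries. Throughout, ETH denotes the Exponential Time Hypothesis for randomized algorithms, and $\poly$ denotes a polynomial in the input length.

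\begin{theorem}\label{thm:main}
Fix $\eps>0$ and a function $g$, and consider fault tolerant Max-Cut with $k\le g(n)$ faults.
\begin{enumerate}
\item If $g(n)=O(\log n)$, then randomized polynomial time algorithms achieve the ratio $0.878-\eps$ against an adaptive adversary and $\agw-\eps$ against an oblivious adversary, on weighted graphs.
\item If $g(n)=\omega(\log n)$ and ETH holds, then no polynomial time algorithm achieves a positive constant ratio against an adaptive adversary, or the ratio $1/2+\eps$ against an oblivious adversary, even on unweighted graphs.
\end{enumerate}
\end{theorem}

It follows from the next four theorems.

\subparagraph*{Adaptive Adversary.}
Our main algorithm is single-exponential in $k$. It allows arbitrary weights.

\begin{theorem}\label{thm:ad}
For every $\eps>0$, there is a randomized $(0.878-\eps)$-approximation against an adaptive adversary on weighted graphs that runs in time $2^{O_\eps(k)}\poly$.
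\end{theorem}

We first replace all fault sets by one cut function and $O_\eps(k)$ linear constraints. We then show how to round a semidefinite program while respecting all of these constraints at once.

\subparagraph*{Oblivious Adversary.}
Here a short sampling argument suffices.

\begin{theorem}\label{thm:ob}
For every $\eps\in(0,1/2]$, there is an $(\agw-\eps)$-approximation against an oblivious adversary on weighted graphs that runs in time $(1/\eps)^{O(k)}\poly$.
\end{theorem}

\subparagraph*{Hardness of Approximation.}
The lower bound in \cite{CMST} is the ratio $\agw$ inherited from Max-Cut. With many faults, both problems become much harder. Our reductions use neither the Unique Games Conjecture nor the PCP theorem.

\begin{theorem}\label{thm:adhard}
The following hold against an adaptive adversary.
\begin{enumerate}
\item Unless $P=NP$, for every $\eps>0$ no polynomial time algorithm achieves the ratio $n^{-1+\eps}$ on weighted graphs, or $n^{-1/2+\eps}$ on unweighted graphs. The same holds for randomized algorithms unless $NP\subseteq BPP$.
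\item Under ETH, for every $\rho>0$ there is $\gamma>0$ such that no $\rho$-approximation on unweighted graphs runs in time $2^{\gamma k}\poly$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:obhard}
Fix $\eps>0$. Unless $NP\subseteq BPP$, no $(1/2+\eps)$-approximation against an oblivious adversary on unweighted graphs runs in polynomial time. Under ETH, there is $\gamma>0$ such that none runs in time $2^{\gamma k}\poly$.
\end{theorem}

Part 1 of Theorem~\ref{thm:main} is immediate from Theorems~\ref{thm:ad} and~\ref{thm:ob}. For part 2, suppose that an algorithm runs in time $O(n^c)$ whenever $k\le g(n)$. Given any instance, add isolated vertices until $n\ge2^{\gamma k/c}$. This changes no values, and it ensures $k\le g(n)$ for all large $k$. The running time becomes $2^{\gamma k}\poly$, contrary to Theorem~\ref{thm:adhard} or~\ref{thm:obhard}.

\subsection{Related Work}

The closest work is \cite{CMST}. Its adaptive algorithm rests on Simultaneous Max-Cut, which has a $0.878$-approximation for a constant number of graphs \cite{BKKST} and is Unique-Games-hard slightly below $\agw$ \cite{BK}. Under ETH, it has no constant approximation for $\omega(\log n)$ graphs \cite{BKS}. That bound uses independently chosen graphs and does not directly apply here. From \cite{BKKST} we use only the computer-assisted analysis of a rounding function, which is the source of our constant $0.878$.

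Reducing the correlations of a semidefinite solution before rounding it is an idea of \cite{BRS,GS11,RT}, where it is done by conditioning in a hierarchy. Guruswami and Sinop \cite{GS12} implement several such algorithms in time single-exponential in the number of rounds. Makarychev, Pittu and Vakilian \cite{MPV} treat Max-Cut with a constant number of cardinality constraints. We instead branch on linear functions in the basic relaxation, and bound the search with a determinant.

Our decomposition of the graph is a weighted, multi-scale relative of the expansion lemma from kernelization \cite{Tho}. The sampling procedure in Lemma~\ref{lem:sample} is essentially that of Skowron and Faliszewski \cite{SF}; see \cite{KSS} for recent weighted versions.

For $k=n/2-1$, the adaptive value of a cut is the matching preclusion number of its crossing edges. This number is NP-hard to compute in bipartite graphs \cite{LMMP}. Our gadgets use paths with forbidden pairs \cite{GMO}, two disjoint directed paths \cite{FHW}, and the grid amplification of \cite{GKRSY}. The oblivious lower bound uses list pruning, as in the study of membership comparable sets \cite{Ogi}.

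\subparagraph*{Paper Organization.}
Section~\ref{sec:pre} fixes notation and collects three tools. The algorithms appear in Sections~\ref{sec:ad} and~\ref{sec:ob}. Section~\ref{sec:hard}, which does not depend on them, proves the lower bounds.

\section{Preliminaries}\label{sec:pre}

\subparagraph*{Graph Notations.}
The input is a simple graph $G=(V,E,w)$ with positive integer weights, and an integer $1\le k\le n=|V|$. We write $B\subseteq G$ for a spanning subgraph, $w(B)$ for its weight, and $w_B(U,U')$ for the weight of its edges between disjoint sets $U$ and $U'$. For a cut $S\subseteq V$, the subgraph of crossing edges is $G_S$. Let
\[
\res(B)=\min_{F\subseteq V,\ |F|\le k}w(B-F).
\]

\subparagraph*{The Two Adversaries.}
The adaptive value of a cut is $\varphi(S,G)=\res(G_S)$, and $\OPT(G)=\max_S\varphi(S,G)$. A randomized $\rho$-approximation must return a cut of value at least $\rho\,\OPT(G)$ with probability at least $2/3$.

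The oblivious value of a distribution $\mathcal D$ over cuts is $\mu(\mathcal D)=\min_{|F|\le k}\E_{S\sim\mathcal D}[w(G_S-F)]$. A $\rho$-approximation is a randomized algorithm whose output distribution has value at least $\rho\max_{\mathcal D}\mu(\mathcal D)$.

We use ETH in the form given by the sparsification lemma \cite{IPZ}: for some $s>0$, no bounded-error algorithm decides 3-SAT with $N$ clauses in time $O(2^{sN})$. Convex programs are solved by the ellipsoid method with exponentially small error. As is customary, we suppress this error.

\subparagraph*{Sampling fault sets.}
A single-exponential family of sets approximates all fault sets.

\begin{lemma}\label{lem:sample}
Given $B$ and $\eps,\eta\in(0,1/2]$, in time $(4/\eps)^k\log(1/\eta)\poly$ one can find a family $\mathcal A$ of sets of size at most $k$ with the following property. With probability at least $1-\eta$, every $F$ with $|F|\le k$ contains some $A\in\mathcal A$ with $w(B-A)\le(1+\eps)w(B-F)$. In particular, $\res(B)$ can be estimated within a factor of $1+\eps$.
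\end{lemma}

\begin{proof}
Start with $A=\emptyset$. For $k$ steps, or until $B-A$ has no edges, sample an edge of $B-A$ proportionally to its weight and add a random endpoint to $A$. Record all the sets encountered.

Fix $F$. If $A\subseteq F$ and $w(B-A)>(1+\eps)w(B-F)$, then the next vertex lies in $F$ with probability at least $\eps/(2+2\eps)\ge\eps/4$. The set $A=F$ itself is suitable. Hence a run records a suitable set with probability at least $(\eps/4)^k$. Repeat the experiment and take a union bound over the at most $2^n$ sets $F$.
\end{proof}

\subparagraph*{Rounding linear constraints.}
We use the following form of the Beck--Fiala theorem \cite{BF}.

\begin{lemma}\label{lem:bf}
Let every column of a matrix $A$ have $\ell_1$-norm at most $\Delta$. Given a vector $x$ with entries in $[0,1]$, one can find in polynomial time a $0/1$ vector $y$ with $\|A(y-x)\|_\infty\le\Delta$.
\end{lemma}

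\begin{proof}
While fractional coordinates remain, they outnumber the rows whose $\ell_1$-norm on those coordinates exceeds $\Delta$. Move the fractional coordinates within the kernel of these rows until one becomes integral, and repeat. Once a row ceases to be preserved, its value changes by at most $\Delta$ in total.
\end{proof}

\subparagraph*{Rounding semidefinite solutions.}
A \emph{pseudo-cut} is a pair $(b,X)$, where $b\in\mathbb R^V$ and $X$ is a symmetric matrix with unit diagonal, such that the \emph{covariance} $C=X-bb^\top$ is positive semidefinite and
\[
-1+|b_u+b_v|\le X_{uv}\le1-|b_u-b_v|\qquad\text{for all }u,v.
\]
It gives the edge $uv$ the value $(1-X_{uv})/2$. A cut corresponds to an \emph{integral} pseudo-cut, in which $b$ is its $\pm1$ indicator and $C=0$.

Let $f(z)=0.79z+0.07z^3+0.14z^7$. \emph{Threshold rounding} samples a Gaussian vector $g\sim\mathcal N(0,C)$ and puts $v$ in the cut if $g_v$ is below the $(1+f(b_v))/2$ quantile of its distribution. A vertex with $b_v=\pm1$ is placed according to $b_v$.

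\begin{lemma}[{\cite[Lemma 6 and its proof]{BKKST}}]\label{lem:thr}
Threshold rounding cuts each edge $uv$ with probability at least $\alpha(1-X_{uv})/2$, where $\alpha=0.878$.
\end{lemma}

\section{Fault Tolerance Against an Adaptive Adversary}\label{sec:ad}

Fix $\eps\le1/100$ and let $\delta=\eps/20$. We prove the ratio $\alpha-O(\eps)$, which gives Theorem~\ref{thm:ad} after rescaling $\eps$. The algorithm tries guesses $D$ for the optimum. Let $\theta=\eps D/k$. The first step isolates a small set outside which all degrees are negligible.

\begin{lemma}\label{lem:core}
In polynomial time one can find either a cut of value at least $D$, or a set $H$ with $|H|\le8k/\eps$ such that $G-H$ has weight at most $4D$ and weighted degrees at most $\theta$.
\end{lemma}

\begin{proof}
Scan the edges, and give each edge $e$ the largest amount $y_e\le w_e$ that keeps all $y$-degrees at most $\theta$. If $y(E)\ge4D$, greedily find a cut of $y$-weight at least $2D$. Any $k$ faults remove at most $k\theta\le D$ of this weight. Otherwise, let $H$ be the set of vertices of $y$-degree exactly $\theta$. Then $|H|\theta\le8D$, and every edge of $G-H$ has $y_e=w_e$.
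\end{proof}

Given $H$, write $W=V-H$. An edge is \emph{inner} if it lies in $H$, \emph{outer} if it lies in $W$, and a \emph{spoke} otherwise. For $v\in W$, let $d(v)\le\theta$ be its weighted degree in $G-H$. Any $k$ faults destroy outer edges of weight at most $\eps D$. The difficulty lies in the spokes.

\begin{definition}
Let $B\subseteq G$ and $Z\subseteq W$. The \emph{share} of $v\in Z$ at $u\in H$ is $s(u,v)=w_B(u,v)/w_B(u,Z)$, or $0$ if the denominator vanishes. The set $Z$ is \emph{diffuse} in $B$ if $\sum_{u\in H}s(u,v)\le\delta$ for every $v\in Z$.
\end{definition}

We write $s(u,J)=\sum_{v\in J}s(u,v)$. If $Z$ is diffuse and $J\subseteq Z$, then at most $|J|$ vertices $u$ have $s(u,J)>\delta$. The adversary could delete those vertices instead of $J$, so faults in $Z$ can essentially be ignored.

\subparagraph*{The Main Algorithm.}
Algorithm~\ref{alg:main} combines two lemmas. The first makes almost all of $W$ diffuse, and the second solves the resulting instances.

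\begin{lemma}\label{lem:list}
In time $2^{O_\eps(k)}\poly$ one can list pairs $(G',Z)$ in which $G'$ is obtained from $G$ by deleting spokes, $Z$ is diffuse in $G'$, and $|W-Z|=O_\eps(k)$. If $D\le\OPT(G)$, then some listed pair has $\OPT(G')\ge(1-18\eps)D$.
\end{lemma}

\begin{lemma}\label{lem:round}
Given such a pair, in time $2^{O_\eps(k)}\poly$ one can list cuts so that, with probability at least $0.9$, some listed cut has $\varphi(S,G')\ge(1-\eps)\alpha\,\OPT(G')-10\eps D$.
\end{lemma}

\begin{algorithm}[h]
\DontPrintSemicolon
\caption{Approximation against an adaptive adversary}\label{alg:main}
\For{every power $D$ of $1+\eps$ in $[1,w(G)]$}{
Apply Lemma~\ref{lem:core}; if it returns a cut, record it and go to the next $D$\;
\For{every pair $(G',Z)$ listed by Lemma~\ref{lem:list}}{
Record the cuts listed by Lemma~\ref{lem:round}\;}}
Estimate $\res(G_S)$ for every recorded cut $S$, using Lemma~\ref{lem:sample}\;
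\Return the cut with the largest estimate\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:ad}]
We may assume that $\OPT(G)\ge1$. Some guess satisfies $D\le\OPT(G)\le(1+\eps)D$. Since $\varphi(S,G)\ge\varphi(S,G')$, with probability at least $0.9$ we record a cut of value at least $(\alpha-O(\eps))\OPT(G)$. Choose $\eta$ in Lemma~\ref{lem:sample} so that all estimates are correct with probability at least $0.9$. The total time is $2^{O_\eps(k)}\poly$.
\end{proof}

\subsection{Diffuse Subgraphs Exist}

The following lemma is used only in the analysis, where $B$ consists of the edges crossing an optimal cut. What matters is that $|P|$ is linear in $k$, however many scales the weights occupy.

\begin{lemma}\label{lem:exist}
If $B\subseteq G$ and $\res(B)\ge D$, then there are $B'\subseteq B$ and $P\subseteq W$ such that $|P|=O_\eps(k)$, the set $W-P$ is diffuse in $B'$, and $\res(B')\ge(1-3\eps)D$.
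\end{lemma}

\begin{proof}
In this proof, $w(\cdot,\cdot)$ refers to $B$. Put $b=2/\delta$ and define $c$ by $c/2-b-3=(b+2)/\eps$. Let $\lambda_l=2^l\lambda_0$, where $\lambda_0=\eps D/(b|H|+2k)$.

\textbf{The decomposition.} We construct decreasing sets $H=C_{-1}\supseteq C_0\supseteq\cdots$ and $W=W_{-1}\supseteq W_0\supseteq\cdots$. Write $L_l=C_{l-1}-C_l$ and $\sigma_l(v)=w(L_l,v)/\lambda_l$. The \emph{load} of $v\in W_l$ after round $l$ is $\sum_{j\le l}\sigma_j(v)$.

In round $l\ge0$, let $W'_l$ be the set of vertices of $W_{l-1}$ whose load is at most $1$. Choose $C_l\subseteq C_{l-1}$ and $W_l\subseteq W'_l$ to minimize
\[
c\lambda_l|C_l|+\lambda_l|W'_l-W_l|+w(C_{l-1}-C_l,W_l).
\]
Stop after the first round with $C_l=\emptyset$. This happens at the latest when $\lambda_l>w(B)$. Comparing the minimizer with $(C_{l-1},W'_l)$, with $(C_l,W_l-v)$, and with $(C_l-U,W_l-J)$ gives, respectively,
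\begin{align}
|W'_l-W_l|+\sum_{v\in W_l}\sigma_l(v)&\le c|L_l|,\label{eq:a}\\
\sigma_l(v)&\le1&&\text{for }v\in W_l,\label{eq:b}\\
w(U,W_l-J)&\ge\lambda_l(c|U|-|J|)&&\text{for }U\subseteq C_l,\ J\subseteq W_l.\label{eq:c}
\end{align}
By \eqref{eq:b}, every $v\in W_l$ has load at most $2$ after round $l$.

Let $Z$ be the last set $W_l$, and let $P=W-Z$. A vertex of $P$ either belongs to some $W'_l-W_l$ or has collected load above $1$. Summing \eqref{eq:a} over $l$ therefore gives $|P|\le c|H|$.

To obtain $B'$, delete all edges from $u$ to $Z$ whenever $u\in L_l$ and $w(u,Z)<b\lambda_l$. In $B'$, the shares of a vertex $v\in Z$ sum to at most $\sum_l\sigma_l(v)/b\le\delta$. Thus $Z$ is diffuse.

\textbf{Exchanging faults.} Fix $F$ with $|F|\le k$, and let $R=w(B'-F)$. Put
\[
n_l=|L_l-F|,\qquad r_l=|C_l-F|=\sum_{j>l}n_j,\qquad f_l=|F\cap W_l|.
\]
Let $i\ge0$ be the first index with $r_i\le f_i$. It exists because $r_l=0$ in the last round. Choose $J\subseteq F\cap W_i$ with $|J|=r_i$, and let $F'=(F\cup C_i)-J$. Then $|F'|=|F|$, so $w(B-F')\ge D$.

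An edge of $B-F'$ that avoids $J$ either lies in $B'-F$ or is a deleted spoke at a vertex of $L_l-F$ with $l\le i$. The edges of $B-F'$ at a vertex of $J$ are outer edges, of total weight at most $\theta$, and spokes to $L_0\cup\dots\cup L_i$, of total weight at most $2\lambda_i$. Hence
\begin{equation}\label{eq:swap}
D\le R+b\sum_{l\le i}\lambda_ln_l+2\lambda_ir_i+\eps D.
\end{equation}
If $i=0$, then $r_0\le k$, and the choice of $\lambda_0$ gives $R\ge(1-2\eps)D$. Assume now that $i\ge1$. Put $\omega_l=\min(\lambda_l,\lambda_i)$ and
\[
M=\sum_{l\ge1}\omega_ln_l=\sum_{1\le l\le i}\lambda_ln_l+\lambda_ir_i.
\]
Then \eqref{eq:swap} gives $D\le R+(b+2)M+2\eps D$. It suffices to prove that $(b+2)M\le\eps R$.

\textbf{The exchange is cheap.} For $l\ge1$, let
\[
e_l=|F\cap(W_{l-1}-W_l)|+\sum_{v\in F\cap W_l}\sigma_l(v).
\]
Apply \eqref{eq:c} for round $l-1$ to the sets $L_l-F$ and $F\cap(W_{l-1}-W_l)$. Then subtract the spokes from $L_l$ to $F\cap W_l$, and the deleted spokes. This shows that the spokes of $B'-F$ at $L_l$ weigh at least $\lambda_l((c/2-b)n_l-e_l)$. Their weight is nonnegative, so we may replace $\lambda_l$ by $\omega_l$ in this bound. Therefore
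\[
R\ge(c/2-b)M-\sum_{l\ge1}\omega_le_l.
\]
Only vertices of $F\cap W_j$ contribute to $\sum_{l>j}e_l$. Each contributes at most $1$ for leaving and at most $2$ for its load. By the choice of $i$,
\[
\sum_{l>j}e_l\le3f_j\le3r_j=3\sum_{l>j}n_l\qquad\text{for }0\le j<i.
\]
The sequence $(\omega_l)_{l\ge1}$ is a nonnegative combination of the indicators of the sets $\{l:l>j\}$ with $0\le j<i$. Thus $\sum_{l\ge1}\omega_le_l\le3M$, and $R\ge(c/2-b-3)M=(b+2)M/\eps$.
\end{proof}

\subsection{Finding a Diffuse Subgraph}

The algorithm does not know the optimal cut, but it can guess whether a vertex lies in $P$. We show that $O_\eps(k)$ such guesses suffice.

\begin{proof}[Proof of Lemma~\ref{lem:list}]
Let $K=2/\eps^2$. The following procedure reads a string of bits. Initially $Z=W$, and all vertices of $H$ are \emph{active}. For $v\in Z$, let $\sigma(v)$ be the sum of $w_G(u,v)/w_G(u,Z)$ over the active $u$, where $0/0=0$. While some $v\in Z$ has $\sigma(v)>\delta$, take the first such $v$ and do the following.
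\begin{enumerate}
\item Read a bit. If it is $0$, give each active $u$ the \emph{charge}
\[
a(u,v)=\frac{\delta}{\sigma(v)}\cdot\frac{w_G(u,v)}{w_G(u,Z)}.
\]
\item Remove $v$ from $Z$, and deactivate each $u$ whose total charge has reached $K$.
\end{enumerate}
All other charges are zero. At the end, obtain $G'$ by deleting the edges between the inactive vertices and $Z$. By the stopping rule, $Z$ is diffuse in $G'$. Since $Z$ only shrinks, the final set $Z$ satisfies
\begin{equation}\label{eq:charge}
w_G(u,v)\ge a(u,v)\,w_G(u,Z).
\end{equation}

Let $S^*$ be an optimal cut, and apply Lemma~\ref{lem:exist} to $G_{S^*}$ to get $B'$ and $P$. Consider the run in which the bit is $1$ exactly when $v\in P$. Each bit $0$ distributes charge $\delta$, and no vertex receives more than $K+\delta$ in total. Hence this run reads at most $(c+(K+\delta)/\delta)|H|=O_\eps(k)$ bits, with $c$ as in the previous proof. We try all strings of that length, and discard runs that need more. It remains to bound $\OPT(G')$ for this particular run.

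\textbf{Perturbing the optimum.} Let $Y\subseteq W-P$ be the set of vertices removed with bit $0$. Let $s(u,v)$ denote the shares of $W-P$ in $B'$. Form a matrix with columns indexed by $Y$ and with the following rows:
\begin{itemize}
\item for each $u\in H$, the row $s(u,v)$;
\item for each $u\in H$, the row $\pm a(u,v)$, with a minus sign when $uv$ crosses $S^*$;
\item the row $\delta d(v)/\theta$.
\end{itemize}
Every column has $\ell_1$-norm at most $3\delta$. Round the all-$\eps$ vector by Lemma~\ref{lem:bf} to get a set $Y'\subseteq Y$, and let $S^\circ=S^*\triangle Y'$. Then
\[
s(u,Y')\le\eps+3\delta,\qquad\sum_{v\in Y'}d(v)\le8\eps D+3\theta\le11\eps D.
\]
Flipping each vertex of $Y$ with probability $\eps$ would cut each spoke into $Y$ with probability at least $\eps$. So, for each inactive $u$, the spokes at $u$ that cross $S^\circ$ carry charge at least $\eps K-3\delta$.

\textbf{The value of $S^\circ$.} Fix $F$ with $|F|\le k$. Let $J=F\cap(W-P)$ and
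\[
T=\{u\in H:s(u,J)+a(u,J)>2\delta\}.
\]
Then $|T|\le|J|$, so $F'=(F-J)\cup T$ has at most $k$ vertices. We compare $G'_{S^\circ}-F$ with $B'-F'$.

Every inner edge of $B'-F'$ survives in $G'_{S^\circ}-F$. So does every outer edge that avoids $Y'\cup J$, and the other outer edges weigh at most $12\eps D$.

For $u\in H-F'$, let $x_u$ and $x'_u$ be the weights of the spokes at $u$ in $G_{S^\circ}-F$ and in $G'_{S^\circ}-F$. Since $F'\cap W=F\cap P$,
\[
x_u\ge w_{B'}(u,P-F)+(1-\eps-5\delta)\,w_{B'}(u,W-P)\ge(1-2\eps)\,w_{B'}(u,W-F').
\]
If $u$ is active, then $x'_u=x_u$. If $u$ is inactive, its spokes into $Y$ belong to $G'$, and \eqref{eq:charge} gives
\[
x'_u\ge(\eps K-5\delta)\,w_G(u,Z)\ge w_G(u,Z)/\eps.
\]
In this case $x_u\le x'_u+w_G(u,Z)\le(1+\eps)x'_u$. Summing over the three kinds of edges, we obtain
\[
w(G'_{S^\circ}-F)\ge(1-3\eps)\,w(B'-F')-12\eps D\ge(1-18\eps)D.\qedhere
\]
\end{proof}

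\subsection{Pseudo-cuts of Small Covariance}

Our rounding needs failure probabilities that are exponentially small in $k$. For this we reduce the covariance to order $1/k$, in time single-exponential in $k$.

\begin{lemma}\label{lem:cov}
Let $\mathcal K$ be the set of pseudo-cuts that satisfy given linear inequalities. Let $\nu\in\mathbb R_{\ge0}^V$ have sum at most $1$, let $m\ge1$, and put $R=\mathrm{diag}(\sqrt{m\nu_v})$. In time $2^{O(m)}\poly$ one can either find a point of $\mathcal K$ whose covariance satisfies $RCR\preceq10^6I$, or conclude that $\mathcal K$ has no integral point.
\end{lemma}

\begin{proof}
For a pseudo-cut $p=(b,X)$, let $M(p)=I+RCR$ and $\Psi(p)=\det M(p)$. As $RCR$ has trace at most $m$, we have $1\le\Psi(p)\le\exp(m)$. For another pseudo-cut $p'=(b',X')$,
\begin{equation}\label{eq:mid}
M\Big(\frac{p+p'}2\Big)=\frac{M(p)+M(p')}2+\frac14R(b-b')(b-b')^\top R.
\end{equation}
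In particular, $\log\Psi$ is concave. Write $\Psi(\mathcal K)$ for the maximum over $\mathcal K$, with $\Psi(\emptyset)=0$.

If $\mathcal K\ne\emptyset$, find $p\in\mathcal K$ with $\Psi(p)\ge\Psi(\mathcal K)/2$. If $p$ meets the requirement, return it. Otherwise, choose a unit vector $e$ with $a:=e^\top M(p)e\ge10^6$. For each integer $t$ with $|t|\le\sqrt m$, recurse on the set $\mathcal K_t$ of points $p'\in\mathcal K$ whose covariance $C'$ satisfies
\begin{equation}\label{eq:branch}
e^\top RC'Re+(e^\top Rb'-t)^2\le1.
\end{equation}
The terms quadratic in $b'$ cancel, so this constraint is linear. An integral point has $C'=0$ and $\|Rb'\|_2\le\sqrt m$, so every integral point of $\mathcal K$ belongs to some $\mathcal K_t$. We claim that
\begin{equation}\label{eq:kraft}
\sum_t\Psi(\mathcal K_t)\le\Psi(\mathcal K)/2.
\end{equation}
Given this, the search tree has at most $2\exp(m)$ nonempty nodes. A branch that contains an integral point can end only in success, so the lemma follows.

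For positive definite $M$, the ratio $\det M/(e^\top Me)$ is the determinant of the Schur complement of $M$ on $e^\perp$. This complement is the quadratic form $y\mapsto\min_s(y+se)^\top M(y+se)$, which is monotone and concave in $M$. Hence the ratio is monotone and log-concave in $M$.

Take $p'\in\mathcal K_t$, and put $h=e^\top R(b-b')$. By \eqref{eq:branch}, $e^\top M(p')e\le2$. With \eqref{eq:mid}, this gives
\[
\Psi(\mathcal K)\ge\Psi\Big(\frac{p+p'}2\Big)\ge\frac{2a+h^2}4\sqrt{\frac{\Psi(p)\Psi(p')}{2a}}.
\]
Thus $\Psi(p')\le32\Psi(\mathcal K)/(2a+h^2)$. Let $z_t=t-e^\top Rb$. By \eqref{eq:branch} we have $z_t^2\le2h^2+2$, and so $2a+h^2\ge(a+z_t^2)/2$. Therefore
\[
\sum_t\frac{\Psi(\mathcal K_t)}{\Psi(\mathcal K)}\le\sum_t\frac{64}{a+z_t^2}\le64\Big(\frac1a+\frac\pi{\sqrt a}\Big)\le\frac12,
\]
which proves \eqref{eq:kraft}.
\end{proof}

\subsection{Rounding a Diffuse Instance}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
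Let $S^\circ$ be an optimal cut for $G'$, and guess its restriction to the $O_\eps(k)$ vertices outside $Z$. A cut that agrees with this guess is a vector $x\in\{0,1\}^Z$. Let $x^\circ$ represent $S^\circ$.

Let $Q(x)\in[0,4D]$ be the weight of the crossing outer edges. For each $u\in H$ with $w_{G'}(u,Z)>0$, let $\ell_u(x)$ be the fraction of that weight that crosses. Below, $u$ ranges over these vertices. Each $\ell_u$ is affine with coefficients $\pm s(u,v)$, where $s$ now denotes the shares of $Z$ in $G'$. It maps $[0,1]^Z$ to $[0,1]$ and equals $1/2$ at the center of the cube.

\textbf{Eliminating the adversary.} It suffices to find $x\in\{0,1\}^Z$ with
\begin{equation}\label{eq:goal}
Q(x)\ge\alpha Q(x^\circ)-9\eps D,\qquad\ell_u(x)\ge(1-\eps)\alpha\,\ell_u(x^\circ)+\delta\quad\text{for all }u.
\end{equation}
Indeed, let $S$ be the corresponding cut, and let $|F|\le k$. Obtain $F'$ from $F$ by replacing $J=F\cap Z$ with $\{u:s(u,J)>\delta\}$. Since $Z$ is diffuse, $|F'|\le k$. For $u\notin F'$, the faults remove at most a $\delta$ fraction of $w_{G'}(u,Z)$. They remove outer edges of weight at most $\eps D$. Every edge of $G'_{S^\circ}-F'$ that meets $H$ but not $Z$ also lies in $G'_S-F$. Hence
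\[
w(G'_S-F)\ge(1-\eps)\alpha\,w(G'_{S^\circ}-F')-10\eps D\ge(1-\eps)\alpha\,\OPT(G')-10\eps D.
\]

\textbf{The procedure.} Guess $Q(x^\circ)$ rounded down to a multiple $q$ of $\eps D$. Guess each $\ell_u(x^\circ)$ rounded down to a multiple $\tau_u$ of $\delta$. There are $2^{O_\eps(k)}$ guesses in total, and we analyze the correct one.

Let $\mathcal K$ be the set of pseudo-cuts that agree with $S^\circ$ outside $Z$ and satisfy $Q\ge q$ and $\ell_u\ge\tau_u$, where each edge is counted with its pseudo-cut value. Put $\nu_v=d(v)/(8D)$ on $Z$ and $\nu_v=0$ elsewhere. Then $\sum_v\nu_v\le1$ and $\nu_v\le\eps/8$. Write $\|y\|_\nu=\sum_v\nu_v|y_v|$. For a suitable $m=O_\eps(k)$, chosen below, do the following.
\begin{enumerate}
\item Apply Lemma~\ref{lem:cov} to $\mathcal K,\nu,m$, and apply threshold rounding to the result. Let $x^0\in\{0,1\}^Z$ be the outcome.
\item By linear programming, find $x^1\in[0,1]^Z$ that minimizes $\|x^1-x^0\|_\nu$ subject to $\ell_u(x^1)\ge\alpha\tau_u-3\delta$ for all $u$. The point $x^\circ$ shows that this program is feasible.
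\item Round $(1-\eps)x^1+\frac\eps2\mathbf 1$ to a $0/1$ vector $x$ by Lemma~\ref{lem:bf}. Use one row for each $\ell_u$, and one for $y\mapsto\|y-x^0\|_\nu$, which is affine on the cube.
\end{enumerate}
In step 3 the columns have $\ell_1$-norm at most $\delta+\eps/8\le4\delta$. Thus
\[
\ell_u(x)\ge(1-\eps)(\alpha\tau_u-3\delta)+\eps/2-4\delta\ge(1-\eps)\alpha\,\ell_u(x^\circ)+\delta.
\]
Changing the side of $v$ changes $Q$ by at most $8D\nu_v$, so we also have
\begin{equation}\label{eq:Q}
Q(x)\ge Q(x^0)-8D\big(\|x^1-x^0\|_\nu+\eps/2+4\delta\big).
\end{equation}
It remains to show that step 2 moves the solution only slightly.

\textbf{Smoothing.} Let $g$ be the Gaussian vector of step 1. There are a constant $\Lambda=\Lambda(\delta)$ and $\Lambda$-Lipschitz functions $\chi_v:\mathbb R\to[0,1]$ such that $\tilde x_v=\chi_v(g_v)$ satisfies $\E|\tilde x_v-x^0_v|\le\delta$. To see this, use a constant function if $\E x^0_v$ is within $\delta$ of $0$ or $1$. Otherwise, since $f$ is continuous and $f(\pm1)=\pm1$, the variance $1-b_v^2$ of $g_v$ is bounded below in terms of $\delta$. We can then replace the threshold by a steep linear ramp. By Lemma~\ref{lem:thr}, $\E\,\ell_u(\tilde x)\ge\alpha\tau_u-\delta$.

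Write $g=C^{1/2}\xi$, where $\xi$ is a standard Gaussian vector. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:cov},
\begin{equation}\label{eq:lip}
\|\tilde x(\xi)-\tilde x(\xi')\|_\nu\le\frac\Lambda{\sqrt m}\|RC^{1/2}(\xi-\xi')\|_2\le\frac{10^3\Lambda}{\sqrt m}\|\xi-\xi'\|_2.
\end{equation}

\begin{claim}
With probability at least $1-\eps/10$, some $y$ that is feasible in step 2 has $\|y-\tilde x\|_\nu\le2\delta$.
\end{claim}

\begin{proof}
For a probability vector $\lambda=(\lambda_0,(\lambda_u)_u)$, define
\[
\Phi_\lambda=\max_{y\in[0,1]^Z}\Big(\sum_u\lambda_u\big(\ell_u(y)-\E\,\ell_u(\tilde x)\big)-\lambda_0\|y-\tilde x\|_\nu\Big).
\]
The choice $y=\tilde x$ shows that $\E\Phi_\lambda\ge0$. As a function of $\tilde x$, the quantity $\Phi_\lambda$ is $1$-Lipschitz for $\|\cdot\|_\nu$. By \eqref{eq:lip} and Gaussian concentration,
\[
\Pr[\Phi_\lambda<-\delta]\le\exp\Big(-\frac{\delta^2m}{2\cdot10^6\Lambda^2}\Big).
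\]
Also, $\Phi_\lambda$ is $1$-Lipschitz in $\lambda$ for the $\ell_1$-norm, and the probability vectors have a $\delta$-net of size at most $(3/\delta)^{|H|+1}$ in that norm. Take a union bound over the net. For a large enough $m=O_\eps(k)$, with probability at least $1-\eps/10$ we have $\Phi_\lambda\ge-2\delta$ for all $\lambda$.

The maximized expression is concave in $y$ and linear in $\lambda$. By the minimax theorem, a single $y$ then satisfies $\|y-\tilde x\|_\nu\le2\delta$ and $\ell_u(y)\ge\E\,\ell_u(\tilde x)-2\delta\ge\alpha\tau_u-3\delta$ for all $u$.
\end{proof}

Finally, the random variable $\Xi=Q(x^0)-8D\|\tilde x-x^0\|_\nu$ is at most $4D$. By Lemma~\ref{lem:thr}, its mean is at least $\alpha q-8\delta D$. Markov's inequality for $4D-\Xi$ shows that $\Xi\ge\alpha q-8\delta D-\eps D$ with probability at least $\eps/5$. With probability at least $\eps/10$, the event of the claim holds as well. Then $\|x^1-x^0\|_\nu\le\|\tilde x-x^0\|_\nu+2\delta$, and \eqref{eq:Q} gives
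\[
Q(x)\ge\Xi-8D(\eps/2+6\delta)\ge\alpha q-8\eps D\ge\alpha Q(x^\circ)-9\eps D.
\]
This proves \eqref{eq:goal}. Repeating the procedure $O(1/\eps)$ times raises the success probability to $0.9$.
\end{proof}

\section{Fault Tolerance Against an Oblivious Adversary}\label{sec:ob}

Against an oblivious adversary no concentration is needed. We solve a semidefinite program for the sampled fault sets, and pay for the sampling error by occasionally returning a uniformly random cut.

\begin{proof}[Proof of Theorem~\ref{thm:ob}]
Let $\mu^*$ be the optimal value. Apply Lemma~\ref{lem:sample} to $G$ with $\eta=\eps$. Find unit vectors $z_v$ that maximize
\[
\min_{A\in\mathcal A}\ \sum_{uv\in E(G-A)}w_{uv}\,\frac{1-\langle z_u,z_v\rangle}2.
\]
This is a semidefinite program of size $(1/\eps)^{O(k)}\poly$. The second moments of an optimal distribution form a feasible solution, so its value is at least $\mu^*$. With probability $2\eps$, output a uniformly random cut. Otherwise, round the vectors with a random hyperplane, which cuts each edge $uv$ with probability at least $\agw(1-\langle z_u,z_v\rangle)/2$ \cite{GW}.

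Suppose that the sampling succeeded. Given $F$, take $A\subseteq F$ as in Lemma~\ref{lem:sample}. The edges of $G-A$ that meet $F$ weigh at most $\eps\,w(G-F)$. Hence
\[
\E\,w(G_S-F)\ge(1-2\eps)\big(\agw\mu^*-\eps\,w(G-F)\big)+\eps\,w(G-F)\ge(1-2\eps)\agw\mu^*.
\]
Accounting for a failure of the sampling, the ratio is at least $\agw-3\eps$. Now rescale $\eps$.
\end{proof}

\section{Hardness of Approximation}\label{sec:hard}

\subsection{Adaptive Adversary}

Our hard instances have $n=2k+2$ vertices. In this case the objective measures the robustness of perfect matchings.

\begin{observation}\label{obs:konig}
If $n=2k+2$, then $\varphi(S,G)$ is the least weight of an edge set that meets every perfect matching of $G_S$.
\end{observation}

\begin{proof}
The value is the least weight of an edge set $X$ such that $G_S-X$ has a vertex cover of size at most $k$. The graph $G_S$ is bipartite. By K\H{o}nig's theorem, such a cover exists exactly when $G_S-X$ has no matching of size $k+1$.
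\end{proof}

We build a binary tree of gadgets in which every perfect matching selects a leaf. If a given formula is satisfiable, one cut supports all the leaves. Otherwise, the adversary can cheaply close one direction in each gadget.

\begin{definition}
A \emph{switch} is a graph $\Gamma$ with an odd number of vertices, three terminals $r,c_1,c_2$, and edges marked \emph{light} or \emph{heavy}. It comes with a nonempty list of \emph{blockers}, each a set of at most $\beta$ light edges. For a terminal $x$, an \emph{$x$-matching} is a perfect matching of $\Gamma-x$.
\begin{itemize}
\item A cut $S$ is \emph{blocked} on $\Gamma$ if, for some terminal $x$ and blocker $X$, the graph $\Gamma_S-X$ contains no $x$-matching. The switch is \emph{closed} if every cut is blocked.
\item The switch is \emph{$m$-open} if, for some cut $S\supseteq\{r,c_1,c_2\}$, the graph $\Gamma_S$ contains an $r$-matching of heavy edges and a list of $2m$ matchings that pairwise share no light edge, of which $m$ are $c_1$-matchings and $m$ are $c_2$-matchings.
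\end{itemize}
\end{definition}

Whether a given cut is blocked can be tested in polynomial time by bipartite matching. This will let us decide satisfiability without evaluating the cut.

\begin{lemma}\label{lem:switch}
Given $m$ and a 3-CNF formula with $N$ clauses, one can construct, in time polynomial in $m$ and $N$, a switch that is $m$-open if the formula is satisfiable and closed otherwise. It can be chosen to have either
\begin{enumerate}
\item[(a)] $O(mN^2)$ vertices and edges, and $\beta=O(N^2)$; or
\item[(b)] $O(m^2N)$ vertices and edges, and $\beta=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both constructions start from a digraph with light and heavy arcs, two sources $s_1,s_2$, and two sinks $t_1,t_2$. Split each vertex $v$ into $v^-$ and $v^+$, joined by a heavy edge, and call the resulting matching $M$. Turn each arc $(u,v)$ into an edge $u^+v^-$ of the same type. Add a vertex $r$ with heavy edges to $s_1^-$ and $t_2^+$. Set $c_1=t_1^+$ and $c_2=s_2^-$. The vertices $s_i^-$ and $t_i^+$ have degree one in $\Gamma-r$, so every $r$-matching contains their $M$-edges.

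Suppose that, for $i=1,2$, there is a list of $m$ paths from $s_i$ to $t_i$ that pairwise share no light arc, and that no vertex is used by both lists. Then $\Gamma$ is $m$-open. Indeed, let $S$ consist of $r$, of $v^+$ for each $v$ used by the first list, and of $v^-$ for all other $v$. All edges of $M$ cross $S$. Each $s_i$--$t_i$ path gives a crossing $M$-alternating path between $r$ and $c_i$, and exchanging along it gives a $c_i$-matching.

For the converse direction, let $S$ be any cut. Suppose that $\Gamma_S$ contains an $r$-matching $M_0$ and, for $i=1,2$, a $c_i$-matching $M_i$. Then $M_0\triangle M_i$ contains a path $\Pi_i$ of even length from $r$ to $c_i$. The graph $\Gamma-r$ is bipartite, with the signs as its classes. Hence the vertices of $\Pi_1-r$ on the side of $r$ are exactly its $+$ vertices, whereas for $\Pi_2-r$ they are exactly its $-$ vertices. Consequently,
\begin{equation}\label{eq:disj}
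\Pi_1\text{ starts with }r,s_1^-,\qquad\Pi_2\text{ starts with }r,t_2^+,\qquad V(\Pi_1)\cap V(\Pi_2)=\{r\}.
\end{equation}

\textbf{Construction (a).} Following \cite{GMO}, build an acyclic digraph by placing the clauses in series between a source $a$ and a sink $b$. Each clause consists of parallel paths, one for each of its literal occurrences. The path of an occurrence has one dummy vertex, and one vertex for each occurrence of the complementary literal. Pair up the two vertices that belong to the same two complementary occurrences. These $O(N^2)$ pairs are disjoint, and we may assume that there is at least one. The formula is satisfiable exactly when some $a$--$b$ path misses a member of every pair.

Take $m$ copies of this digraph, with all arcs light. Add light arcs from $s_2$ to each source $a_j$, and from each sink $b_j$ to $t_2$. List all the pairs, copy by copy, as $\{x_1,y_1\},\dots,\{x_h,y_h\}$. Add \emph{junctions} $s_1=p_0,p_1,\dots,p_h=t_1$, with heavy arcs from $p_{i-1}$ to $x_i,y_i$ and from $x_i,y_i$ to $p_i$. The blocker $X_j$ consists of the light edges of copy $j$, including its two attachments.

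If the formula is satisfiable, use a good $a$--$b$ path in every copy. Some heavy $s_1$--$t_1$ path avoids all of these paths, and we list it $m$ times. So the switch is $m$-open.

Now suppose that some cut is not blocked. Take a crossing $c_2$-matching $M_2$. It matches $s_2^+$ to some $a_j^-$. Take crossing matchings $M_0$ and $M_1$ that avoid $X_j$. The path $\Pi_2$ contains $s_2^\pm$ and $t_2^\pm$, so $\Pi_1$ avoids these four vertices, as well as $X_j$. Once they, $X_j$ and $r$ are removed, every route from $s_1^-$ to $t_1^+$ runs through the heavy edges of copy $j$. Thus, for each pair $\{x_i,y_i\}$ of copy $j$, the path $\Pi_1$ contains both halves of $p_{i-1}$, of $p_i$, and of one of $x_i,y_i$.

Follow $\Pi_2$ from $c_2$. It begins $s_2^-,s_2^+,a_j^-$. Whenever it arrives at $v^-$ with $v$ in copy $j$, its next edge belongs to $M_0$. This edge is not in $X_j$, and by \eqref{eq:disj} it does not lead to a junction, so it is $v^-v^+$. The following edge cannot lead to a junction either, so it follows a light arc out of $v$. Therefore $\Pi_2$ traces an $a_j$--$b_j$ path. By \eqref{eq:disj}, this path misses a member of every pair, and the formula is satisfiable.

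\textbf{Construction (b).} Fortune, Hopcroft and Wyllie \cite{FHW} construct a digraph with distinct vertices $\sigma_1,\tau_1,\sigma_2,\tau_2$ that has vertex-disjoint $\sigma_1$--$\tau_1$ and $\sigma_2$--$\tau_2$ paths exactly when the formula is satisfiable. It uses a constant-size gadget per literal occurrence, so its size is $O(N)$. Delete the arcs entering $\sigma_1$ and $\sigma_2$, and use binary in-trees to make all in-degrees at most $2$.

Put a copy in each cell of an $m\times m$ grid, with $\sigma_1,\tau_1,\sigma_2,\tau_2$ facing west, east, north and south, respectively. Join each $\tau_1$ to the $\sigma_1$ east of it, and each $\tau_2$ to the $\sigma_2$ south of it. Join $s_1$ to the western boundary, the eastern boundary to $t_1$, $s_2$ to the northern boundary, and the southern boundary to $t_2$. All arcs are light. For each vertex $v$ of a copy, the at most two light edges at $v^-$ form a blocker.

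If the formula is satisfiable, the rows and the columns supply the two lists of paths.

Now suppose that some cut is not blocked. An $r$-matching that avoids the blocker of $v$ must use $v^-v^+$. So all of $M$ crosses, and we may take $M_0=M$. By \eqref{eq:disj}, we get vertex-disjoint directed paths from west to east and from north to south. Each visits a cell at most once. Draw each visit as a straight segment between the midpoints of the two sides it uses. The two resulting curves must intersect. This is possible only in a cell that one path crosses from $\sigma_1$ to $\tau_1$ and the other from $\sigma_2$ to $\tau_2$. Hence the formula is satisfiable.
\end{proof}

\subparagraph*{The Tree.}
Take a complete binary tree of depth $d\ge1$, with $L=2^d$ leaves. Its nodes will be vertices of $G$. Let $z$ be an internal node whose children $z_1,z_2$ each have $m$ leaves below them. Add a switch with parameter $m$, identifying $(r,c_1,c_2)$ with $(z,z_1,z_2)$. Finally, add a vertex $t$ with a light edge to every leaf. Light edges get weight $1$ and heavy edges get weight $L$. The number $n$ of vertices is even, and we set $k=n/2-1$.

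\begin{lemma}\label{lem:tree}
If the formula is satisfiable, then for some cut $S$ the graph $G_S$ has $L$ perfect matchings that pairwise share no light edge, and so $\OPT(G)\ge L$. If a cut $S$ is blocked on every switch, then some set of at most $2d\beta+2$ light edges meets every perfect matching of $G_S$.
\end{lemma}

\begin{proof}
For the first statement, combine the cuts that witness openness, and put $t$ outside $S$. For each leaf $\ell$, match $t$ to $\ell$. In each switch on the path from the root to $\ell$, use a $c_i$-matching reserved for $\ell$, where $c_i$ is the child leading to $\ell$. In all other switches, use the heavy $r$-matching. The result is a perfect matching. An edge set that meets all $L$ of them contains a heavy edge or $L$ light edges, and Observation~\ref{obs:konig} applies.

For the second statement, consider a perfect matching in which $t$ is matched to $\ell$. For any switch, the part of $G-t$ attached at each terminal has an odd number of vertices, counting the terminal. By parity, the matching restricts to an $x$-matching of the switch, where $x$ is the terminal whose part contains $\ell$. So deleting a blocker for $x$ excludes every leaf in the part of $x$.

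Fix one blocked terminal and its blocker in each switch. If some switch has $r$ as this terminal, let $z$ be the top node of a deepest such switch, and delete its blocker. Otherwise, let $z$ be the root. In both cases only leaves below $z$ remain possible, and every switch whose top node is strictly below $z$ has a blocked child. From each child of $z$, walk down the tree, always deleting the blocker of the current switch and moving to its other child. On reaching a leaf, delete its edge to $t$. This excludes all leaves, using fewer than $2d$ blockers and two further edges.
\end{proof}

\subparagraph*{Removing the Weights.}
Let $\widehat G$ be the unweighted graph obtained by replacing each heavy edge $uv$ with the following gadget. Take a complete bipartite graph on two new sets $U,U'$ of size $L$. Join $u$ to all of $U$, and $v$ to all of $U'$. The number of faults is again one less than half the number of vertices.

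\begin{lemma}\label{lem:unw}
If the formula is satisfiable, then $\OPT(\widehat G)\ge L/2$. Given a cut $\widehat S$ such that $\widehat G_{\widehat S}$ has a perfect matching, one can find in polynomial time a cut $S$ of $G$ with the following property: if $S$ is blocked on every switch, then $\varphi(\widehat S,\widehat G)\le2d\beta+2$.
\end{lemma}

\begin{proof}
By parity, a perfect matching matches either both of $u,v$ into their gadget or neither. In the first case we say that it \emph{uses} the gadget.

Extend the cut of Lemma~\ref{lem:tree} by placing $U$ opposite to $u$ and $U'$ with $u$. The graph $K_{L,L}$ has $L$ edge-disjoint perfect matchings. So does the whole gadget, which is $K_{L+1,L+1}$ minus an edge. Extend the $j$-th matching of Lemma~\ref{lem:tree} by the $j$-th matching of the appropriate kind in each gadget. Every edge then lies in at most two of the $L$ matchings, which proves the first statement.

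Call a gadget \emph{uneven} if $\widehat S$ splits its $2L$ new vertices unequally. Every crossing perfect matching uses every uneven gadget, so the corresponding heavy edges form a matching. Any other gadget can be used only if its endpoints are on opposite sides. Restrict $\widehat S$ to $V(G)$, and move one endpoint of each uneven gadget whose endpoints are on the same side. Call the result $S$. Each perfect matching of $\widehat G_{\widehat S}$ induces a perfect matching of $G_S$ with the same light edges. The second statement now follows from Lemma~\ref{lem:tree} and Observation~\ref{obs:konig}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adhard}]
Suppose that an algorithm has ratio $\rho$, and that
\begin{equation}\label{eq:gap}
\rho L/2>2d\beta+2.
\end{equation}
Run it on $G$, and answer ``unsatisfiable'' exactly when its cut is blocked on every switch. In the unweighted case, run it on $\widehat G$. Answer ``unsatisfiable'' if the crossing edges contain no perfect matching, and otherwise apply the same test to the cut from Lemma~\ref{lem:unw}. If the formula is unsatisfiable, all switches are closed and the answer is correct. If it is satisfiable, a $\rho$-approximate cut has value above $2d\beta+2$, and again the answer is correct.

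For part 1, use construction (a) with $L=\Theta(N^C)$ for a constant $C$. Then $G$ has $O(N^2L\log L)$ vertices, $\widehat G$ has $O(N^2L^2\log L)$ vertices, and $2d\beta+2=O(N^2\log L)$. If $C$ is large enough in terms of $\eps$, then \eqref{eq:gap} holds for the two stated ratios and all large $N$.

For part 2, use construction (b). Since $\beta=2$, a constant $L$ satisfies \eqref{eq:gap}. Then $\widehat G$ has $O_\rho(N)$ vertices, so $k=O_\rho(N)$. For small enough $\gamma$, a running time of $2^{\gamma k}\poly$ contradicts ETH.
\end{proof}

\subsection{Oblivious Adversary}

No distribution cuts every edge of a large clique with probability much above $1/2$. We hide which edge of the clique the adversary is able to isolate. Fix $q$ such that $q/(2q-2)\le1/2+\eps/4$, and let $t=\binom q2$.

\begin{lemma}\label{lem:hide}
Given 3-CNF formulas $\psi_{ab}$, $1\le a<b\le q$, each with at most $N$ clauses, one can construct in polynomial time an unweighted instance with $O_q(N)$ vertices that contains a clique $v_1,\dots,v_q$ with the following property. If $\psi_{ab}$ is the only satisfiable formula, then every $(1/2+\eps)$-approximate distribution cuts $v_av_b$ with probability at least $1/2+\eps$.
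\end{lemma}

\begin{proof}
Introduce new variables $y_1,\dots,y_q$. Let $\psi$ consist of $O_q(1)$ clauses stating that exactly two of them are false, and of the clause $y_a\vee y_b\vee C$ for each clause $C$ of each $\psi_{ab}$. A satisfying assignment with $y_a$ and $y_b$ false exists exactly when $\psi_{ab}$ is satisfiable.

Apply the standard reduction to Vertex Cover. Each variable gives an edge between its two literals, each clause gives a clique on its occurrences, and each occurrence is joined to its literal. Let $\kappa$ be the number of variables plus $\sum_{C\in\psi}(|C|-1)$. Every vertex cover has size at least $\kappa$. The sets of literal vertices in covers of size $\kappa$ are exactly the satisfying assignments.

Replace each vertex by three copies and each edge by a $K_{3,3}$, and call the resulting edges \emph{ordinary}. Let $v_a$ be one copy of the literal $y_a$, and add a clique on $v_1,\dots,v_q$. Set $k=3\kappa$.

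Let $|F|\le k$. If $F$ covers all ordinary edges, then the triples contained in $F$ form a vertex cover. So $F$ consists of exactly $\kappa$ triples. It then leaves a single edge $v_av_b$, and $\psi_{ab}$ is satisfiable. Conversely, every satisfiable $\psi_{ab}$ gives such a set $F$.

Next, $F$ cannot leave exactly one ordinary edge. If it did, it would contain two vertices from the triple of each endpoint, and hence at most $\kappa-2$ whole triples. Together with one of these endpoints, the whole triples would give a vertex cover of size at most $\kappa-1$.

Suppose that only $\psi_{ab}$ is satisfiable. Take a uniformly random cut conditioned on separating $v_a$ from $v_b$. It cuts every other edge with probability $1/2$. Each fault set leaves either $v_av_b$ or at least two ordinary edges, so the optimal value is at least $1$. Some fault set leaves only $v_av_b$, so the value of any distribution is at most its probability of cutting that edge.
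\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obhard}]
Given $t$ formulas, run the assumed algorithm repeatedly on the instance of Lemma~\ref{lem:hide}, and estimate within $\eps/4$ the probability that each clique edge is cut. Discard the formula with the smallest estimate.

A cut contains at most $q^2/4$ of the $t$ clique edges, so one of the probabilities is at most $1/2+\eps/4$. The edge of the discarded formula is therefore cut with probability at most $1/2+3\eps/4$. By Lemma~\ref{lem:hide}, this formula is not the only satisfiable one. Thus discarding it preserves whether some formula is satisfiable.

To decide a formula with $N$ clauses, maintain a list that initially contains only this formula. For each variable in turn, replace every listed formula by its two restrictions. Then, while the list has at least $t$ members, apply the discarding step to $t$ of them. At the end no variables remain, and the answer can be read off.

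There are $O_\eps(N)$ discarding steps. With $O_\eps(\log N)$ samples in each, all estimates are correct with probability at least $2/3$. Every instance has $n,k=O_\eps(N)$. Hence polynomial running time would give $NP\subseteq BPP$, and running time $2^{\gamma k}\poly$ with $\gamma$ small enough would contradict ETH.
\end{proof}

\section{Discussion}

Under ETH, guarantees close to those for classic Max-Cut survive $O(\log n)$ faults and no more. Beyond that point, the oblivious problem has approximation threshold exactly $1/2$, and the adaptive problem has no constant approximation. The same lower bounds show that the single-exponential dependence on $k$ in Theorems~\ref{thm:ad} and~\ref{thm:ob} is optimal.

For the adaptive problem with unrestricted $k$, a polynomial loss is both necessary and sufficient. To see the latter, let $\tau$ be the largest number such that the edges of weight at least $\tau$ contain a matching of size $k+1$. If there is no such matching, the optimum is $0$. Otherwise, a cut containing this matching has value at least $\tau$, while K\H{o}nig's theorem gives $\OPT(G)\le|E|\tau$. The best exponent of $n$ for weighted graphs thus lies between $1$ and $2$, and we have not determined it.

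We have also not optimized the constant in Theorem~\ref{thm:ad}. The proof works for any continuous rounding function $f$ with $f(\pm1)=\pm1$, so a better function in Lemma~\ref{lem:thr} improves the ratio directly. Finally, our adaptive lower bound depends on the exact value of $k$. It would be interesting to know what ratio is possible when the algorithm faces $k$ faults but is compared with the optimum for $(1+\eps)k$ faults.

\end{document}
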